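# Closed-form rate of thermally activated phase slips of one-dimensional Bose gases in shallow optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytically the rate of thermally activated phase slips of a one-dimensional Bose gas in a weak optical lattice. The result, including its prefactor, is asymptotically exact for a high barrier. It holds for any subcritical velocity, for weak or strong soliton pinning, and down to zero external dissipation, with classical or Bose statistics for the phonons. The Kramers formula used so far emerges as a limiting case. For an isolated gas that formula is only an upper bound: the slips are limited by sound emission, and at weak pinning their rate is quadratic in the lattice depth. At high filling we extend this law to arbitrary interaction strength. We also obtain the damping rate of a dipole oscillation, and find that the LENS experiment [L. Tanzi et al., Sci. Rep. **6**, 25965 (2016)] lies outside the domain of the Kramers formula.

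## I. INTRODUCTION

A slow superflow is protected by an energy barrier. In one dimension (1D) the barrier is finite, and thermal fluctuations can carry the system over it and change the winding number. The theory of such thermally activated phase slips (TAPS) was developed for superconducting wires [1] and later for bosons in deep lattices [2].

In cold gases, phase slips are probed through the damping of dipole oscillations (DO) [3]. The LENS group measured this damping in a shallow lattice and ascribed it to quantum phase slips [4]. Kunimi and Danshita [5] then computed the TAPS rate from the Kramers formula [6],

$$\Gamma^{\rm K}_\pm=N_{\rm Lat}\frac{\kappa}{2\pi}A_\pm e^{-E_{\rm B}^\pm/T}.\tag{1}$$

Here $\pm$ is the sign of the change in winding number, and $N_{\rm Lat}$ is the number of sites. The saddle point is a dark soliton pinned at a lattice maximum. Its energy $E^\pm_{\rm B}$, growth rate $\kappa$ and determinant ratio $A_\pm$ were found numerically, with the dissipation set to zero. The resulting damping matched the low-velocity data, and this interpretation was subsequently adopted [7]. To our knowledge, Ref. [5] remains the most complete calculation for a shallow lattice.

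Equation (1) cannot hold throughout the shallow regime, however. We show below that it stays finite as the lattice is removed, although momentum is then conserved. It also gives negative net rates at large velocity or low density, which had to be discarded in Ref. [5].

In this paper, we derive a formula, Eq. (24), that replaces Eq. (1) in weak lattices. It yields Eq. (1) in closed form, determines when Eq. (1) applies, and locates the negative rates. For an isolated gas it has no adjustable parameter.

Section II defines the model and the limit we take. Section III reduces the problem to the motion of one soliton and solves for the flux over the barrier. Section IV gives the nucleation and damping rates, and Sec. V summarizes them. The appendices treat the zero-point energy and the quantum recoil of the soliton.

## II. SETUP

We set $\hbar=m=k_{\rm B}=1$. The gas has density $n$, coupling constant $g$ and sound velocity $c=\sqrt{gn}$. It flows with velocity $0\le v<c$ on a ring of length $L=N_{\rm Lat}d\to\infty$. Up to a constant, the lattice potential is $V_0\cos Qx$, with $Q=2\pi/d$ and $V_0=sE_{\rm R}/2$. Here $s$ is the depth in units of the recoil energy $E_{\rm R}$.

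We consider two descriptions. The first is the stochastic Gross-Pitaevskii (GP) equation of Ref. [5],

$$(i-\gamma_{\rm dis})\partial_t\Psi=\left[-\tfrac12\partial_x^2+V_0\cos Qx+g|\Psi|^2-\mu\right]\Psi+\mathcal L,\tag{2}$$

with thermal white noise $\mathcal L$ and $0\le\gamma_{\rm dis}\ll1$. The second is the isolated quantum gas with $\gamma_{\rm LL}=g/n\ll1$ at fixed $T/c^2$. In both, the metastable state is the thermal state of given winding number, with its excitations in equilibrium in the lattice frame.

Our expansion parameter is

$$\varepsilon=T/(nc)\ll1,\tag{3}$$

at fixed $Q/c$ and $v/c$. We count $V_0/c^2$ as $O(\varepsilon)$, which makes the pinning energy comparable to $T$. The expansion remains valid for $V_0/c^2\ll\sqrt\varepsilon$, where the $O(V_0^2)$ shift of the barrier is still small compared with $T$. It therefore also covers pinning energies far above $T$.

## III. METHODS

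We first find the Hamiltonian of a soliton near the top of the barrier (Sec. III A) and its statistical weight (Sec. III B). We then add friction and noise (Sec. III C) and calculate the stationary flux (Sec. III D).

The closest earlier approaches are those of Fil and Shevchenko [8] and Matveev and Andreev [9]. They describe relaxation in a uniform system as the diffusion of a soliton or hole in momentum space. The diffusion there requires an interaction that breaks integrability, and there is no pinning or fluctuation determinant. Reference [5] includes both of the latter, but expands quadratically about each pinned saddle. We keep the full two-dimensional phase space of the soliton and derive its coupling to the phonons.

### A. Soliton Hamiltonian

The dark soliton of the uniform GP equation is [10]

$$\Psi=\sqrt n\,e^{ivx}\chi,\qquad \chi=\cos\alpha+i\sin\alpha\tanh\sigma(x-X),\tag{4}$$

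with $\sigma=c\sin\alpha$ and $\dot X=v-c\cos\alpha$. It has a phase jump $\Phi=2\alpha$ and a particle deficit $N_s=2\sigma/g$. At fixed particle and winding numbers, its energy is

$$E=\tfrac43nc\sin^3\alpha-vP,\qquad P=2n(\alpha-\sin\alpha\cos\alpha).\tag{5}$$

A slip that lowers the winding number takes $\alpha$ from $0$ to $\pi$. Since $dE/dP=c\cos\alpha-v$, the energy is maximal at $\cos\alpha=v/c$. From now on $\alpha$ and $\sigma$ take their values at this point, unless they are differentiated. The barriers and phase jumps for the two directions of slip are

$$E_-=\tfrac23nc\left[\sin\alpha\,(2+\cos^2\alpha)-3\alpha\cos\alpha\right],\qquad E_+=E_-+2\pi nv,$$
$$\Phi_-=2\alpha,\qquad\Phi_+=2\alpha-2\pi.\tag{6}$$

The momentum conjugate to $X$ is $p=P_{\rm top}-P$. To first order, the lattice adds the energy $V_0\int dx\,(|\Psi|^2-n)\cos Qx$. This is the Fourier transform of a ${\rm sech}^2$ profile, and we obtain

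$$H=E_\pm-\frac{p^2}{2M}-V_{\rm p}\cos QX,\qquad M=\frac{4n\sin\alpha}{c},\qquad V_{\rm p}=\frac{\pi QV_0}{g\sinh(\pi Q/2\sigma)}.\tag{7}$$

The saddles of Ref. [5] lie at $p=0$, $X\in d\mathbb Z$. They have $E^\pm_{\rm B}=E_\pm-V_{\rm p}$ and $\kappa=Q\sqrt{V_{\rm p}/M}$.

### B. Fluctuation Determinant

The equilibrium number of solitons in $dX\,dp$ is $Z_\pm e^{-H/T}dX\,dp/2\pi$. Here $-T\ln Z_\pm$ is the change that the soliton causes in the free energy of the Bogoliubov modes. To leading order we may calculate it at $V_0=0$, using the phase-shift method [11].

The Bogoliubov equations are

$$\omega\,\mathcal U=\left[-\tfrac12\partial_x^2-iv\partial_x+c^2(2|\chi|^2-1)\right]\mathcal U+c^2\chi^2\mathcal V$$

and its partner with $\mathcal U\leftrightarrow\mathcal V$, $\chi\to\chi^*$ and $(\omega,v)\to(-\omega,-v)$. Their known reflectionless solutions [12] can be written as

$$\mathcal U=e^{ikx}(r_++z)^2,\qquad \mathcal V=-e^{ikx}(r_-+z)^2,\tag{8}$$

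where $r_\pm=k/2\pm\omega/k$ and $z=i\sigma\tanh\sigma(x-X)$. To check this, use $c\chi=v+z$ and $z'=i(\sigma^2+z^2)$. Each equation becomes a polynomial in $z$, which vanishes identically if

$$r_+r_-+v(r_+-r_-)+\sigma^2=0.\tag{9}$$

This is the Bogoliubov dispersion. With $\eta={\rm sgn}\,k$ and $|k|=2c\sinh\theta$, it reads

$$\omega_\eta=2c^2\sinh\theta\,(\cosh\theta+\eta\cos\alpha).$$

Equation (9) also implies $(r_++i\sigma)(v-i\sigma)=(v-r_+)(r_-+i\sigma)$. The phase of $\mathcal U/\chi$ therefore advances across the soliton by $2\arg[(r_++i\sigma)(r_-+i\sigma)]$. Periodicity gives $|k|L=2\pi l+\Delta_\eta$ with $l=1,2,\dots$, where

$$\Delta_\eta=2\arg(1+\eta\cos\alpha\cosh\theta+i\sin\alpha\sinh\theta),\qquad \frac{d\Delta_\eta}{d\theta}=\frac{2\sin\alpha}{\cosh\theta+\eta\cos\alpha}.\tag{10}$$

The limits $\Delta_+(\infty)=2\alpha$ and $\Delta_-(\infty)=2\pi-2\alpha$ add up to $2\pi$. Exactly one oscillator is thus missing, and the pair $(X,p)$ replaces it.

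The soliton also shifts the background density by $N_s/L$ and the background velocity by $-\Phi/L$. The total frequency shift is

$$L\,\delta\omega_\eta=\omega_\eta'\Delta_\eta+2\sigma\tanh\theta-\eta|k|\Phi,\tag{11}$$

where the prime denotes $d/d|k|$. The zero-point contribution vanishes (Appendix A). Hence

$$-T\ln Z=\sum_\eta\int_0^\infty\frac{d|k|}{2\pi}\,n_{\rm B}(\omega_\eta)\,L\,\delta\omega_\eta,$$

where $n_{\rm B}$ is the Bose function.

We integrate the first term of Eq. (11) by parts. In the second we use $2\sigma\tanh\theta\,d|k|=\omega_\eta\,d\Delta_\eta$. Together these terms give $T\sum_\eta\int\mathcal S(\omega_\eta/T)\,d\Delta_\eta/2\pi$, where

$$\mathcal S(x)=\frac{x}{e^x-1}-\ln(1-e^{-x})$$

is the entropy of an oscillator. We set $\phi=\Delta_+/2$ on one branch and $\phi=\pi-\Delta_-/2$ on the other. Then $|\cos\phi-\cos\alpha|=\sin^2\alpha/(\cosh\theta+\eta\cos\alpha)$, and

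$$\ln Z_\pm=-\int_0^\pi\frac{d\phi}{\pi}\,\mathcal S\!\left(\frac{2c^2\sin^3\alpha\,\sin\phi}{T(\cos\phi-\cos\alpha)^2}\right)-\frac{\Phi_\pm j_{\rm n}}{T}.\tag{12}$$

Here $j_{\rm n}=-\int_{-\infty}^{\infty}k\,n_{\rm B}(\omega)\,dk/2\pi$ is the thermal backflow, so the total current is $j=nv-j_{\rm n}$.

For the classical field of Eq. (2), $\mathcal S(x)\to1-\ln x$ and $j_{\rm n}\to Tv/\sigma$. Both $\ln\sin\phi$ and $\ln|\cos\phi-\cos\alpha|$ average to $-\ln2$ on $(0,\pi)$. Therefore

$$Z_\pm^{\rm cl}=\frac{4c^2\sin^3\alpha}{T}\,e^{-1-\Phi_\pm\cot\alpha}.\tag{13}$$

### C. Friction and Noise

Near the top of the barrier, $\dot X=O(c\sqrt\varepsilon)$. The soliton therefore moves at frequencies far below $c^2$, and also far below $T$ in the quantum gas. It follows the Hamiltonian (7) classically and adiabatically [13], apart from two loss channels.

The first is the dissipation in Eq. (2), which removes energy at the rate $2\gamma_{\rm dis}\int dx\,|\partial_t\Psi|^2$. For the profile (4) this equals $a\dot X^2$, with

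$$a=\tfrac83\gamma_{\rm dis}\,nc\sin^3\alpha.\tag{14}$$

The second is sound emission, which survives at $\gamma_{\rm dis}=0$. Outside the core, the outgoing phase waves are $\varphi_R(t-x/(c+v))$ and $\varphi_L(t+x/(c-v))$. They carry particle currents $\mp(n/c)\dot\varphi_{R,L}$ and outward energy fluxes $(n/c)\dot\varphi_{R,L}^2$. The part of the energy flux that is linear in $\varphi$ is already counted in the term $-nv\Phi$ of Eq. (5).

Matching the phase and conserving the particle number at the core give

$$\dot\varphi_R-\dot\varphi_L=\dot\Phi,\qquad -\frac nc(\dot\varphi_R+\dot\varphi_L)=\dot N_s.$$

The radiated power is then

$$\frac{n}{2c}\dot\Phi^2+\frac{c}{2n}\dot N_s^2=b\,\dot p^2,\qquad b=\frac{1+\cos^2\alpha}{8nc\sin^4\alpha}.\tag{15}$$

We used $\dot\Phi=2\dot\alpha$, $\dot N_s=(2n/c)\dot\alpha\cos\alpha$ and $\dot p=-4n\dot\alpha\sin^2\alpha$. At $v=0$, Eqs. (14) and (15) reproduce the known damping [14] and radiation reaction [15,16] of a dark soliton.

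The energy balance $\dot H=-a\dot X^2-b\dot p^2$ fixes the friction terms. Both coefficients are independent of frequency, so the fluctuation-dissipation theorem gives white noise:

$$\dot X=\partial_pH-b\,\partial_XH+\sqrt{2bT}\,\xi_1,\qquad \dot p=-\partial_XH-a\,\partial_pH+\sqrt{2aT}\,\xi_2.\tag{16}$$

Here $\xi_{1,2}$ are independent unit white noises.

We now check that no other process competes with $b$ in an isolated gas. We measure energy in units of $nc$ and time in units of $c^{-2}$. The term we kept gives an energy diffusion constant $bT(\partial_XH)^2=O(\varepsilon^3)$.

Without the lattice, the GP equation is integrable and conserves the soliton parameter $p$ even in the presence of phonons. Any further random force on $p$ must thus contain both $V_0=O(\varepsilon)$ and the thermal field, which is $O(\sqrt\varepsilon)$. Its noise power is $O(\varepsilon^3)$. After multiplication by $\dot X^2$, it contributes only $O(\varepsilon^4)$ to the energy diffusion. The dependence of $M$, $V_{\rm p}$, $Z$, $a$ and $b$ on $p$ gives relative corrections $O(\sqrt\varepsilon)$.

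### D. Flux over the Barrier

We introduce $q=QX$ and $y=p/\sqrt{MT}$, and measure time in units of $\sqrt{M/T}/Q$. Three parameters remain:

$$w=\frac{V_{\rm p}}T,\qquad\lambda=\frac{a}{Q\sqrt{MT}},\qquad\beta=bQ\sqrt{MT}.\tag{17}$$

Note that $\beta=O(\sqrt\varepsilon)$.

Let $\mathcal E=(E_\pm-H)/T=y^2/2+w\cos q$, and let $f(q,y)$ be the ratio of the soliton distribution to its equilibrium value. We drop from the Fokker-Planck current of Eq. (16) a curl, which carries no net flux. The stationary problem on the cylinder $q\in[0,2\pi)$ is then

$$\nabla\cdot\mathbf J=0,\qquad \mathbf J=-e^{\mathcal E}B\nabla f,\qquad B=\begin{pmatrix}\beta&-1\\1&\lambda\end{pmatrix}.\tag{18}$$

Solitons are in equilibrium on one side of the barrier and are lost on the other, so $f\to1$ as $y\to-\infty$ and $f\to0$ as $y\to+\infty$. The opposite slip is described by $1-f$. Both have the same dimensionless flux $C=\int_0^{2\pi}J_y\,dq$. Restoring the units gives

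$$\Gamma_\pm=N_{\rm Lat}\frac{T}{2\pi}Z_\pm e^{-E_\pm/T}\,C(w,\lambda,\beta).\tag{19}$$

**Duality.** We adapt the rotation argument that Keller and Dykhne used for two-dimensional conductors [17]. Consider an ordinary Brownian particle of positive mass,

$$\dot q=y+\beta w\sin q+\sqrt{2\beta}\,\xi_1,\qquad\dot y=w\sin q-\lambda y+\sqrt{2\lambda}\,\xi_2.$$

Its generator is $e^{\mathcal E}\nabla\cdot e^{-\mathcal E}B^{\sf T}\nabla$. Let $Y(q,y)$ be annihilated by this generator, with $Y-q$ periodic in $q$. The long-time diffusion constant of the particle is the thermal average $D=\langle(B^{\sf T}\nabla Y)_q\rangle$, taken with weight $e^{-\mathcal E}$ [18].

Let $R$ be the rotation by $90^\circ$. The field $e^{-\mathcal E}RB^{\sf T}\nabla Y$ is curl-free. Its circulation around the cylinder is zero, as one sees by taking $|y|\to\infty$. We may therefore define $f$ by

$$\nabla f=-Ke^{-\mathcal E}RB^{\sf T}\nabla Y,$$

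with a constant $K$. Since $BRB^{\sf T}=(\det B)R$, the current is $\mathbf J=K(1+\lambda\beta)R\nabla Y$. It is divergence-free, and its flux is $C=2\pi K(1+\lambda\beta)$.

To fix $K$, we integrate $\partial_yf$ over $y$ and average over $q$. The boundary conditions give $1=K\sqrt{2\pi}\,I_0(w)D$, where $I_l$ denotes a modified Bessel function. Hence

$$C=\frac{\sqrt{2\pi}\,(1+\lambda\beta)}{I_0(w)\,D(w,\lambda,\beta)}.\tag{20}$$

This identity is exact for Eq. (18).

**Upper bound and weak damping.** Define

$$\mathcal D(F,f)=\int dq\,dy\,e^{\mathcal E}\left(\beta\,\partial_qF\,\partial_qf+\lambda\,\partial_yF\,\partial_yf\right).$$

For any $F$ with the same boundary values as $f$, integration by parts gives $C=-\int\nabla F\cdot\mathbf J$. The choice $F=f$ yields $C=\mathcal D(f,f)$.

Next let $F=1/2$ on the trapped orbits $\mathcal E<w$, and let $F$ depend only on $\mathcal E$ in each of the two running regions. The antisymmetric part of $B$ drops out, because $\oint df=0$ on every orbit. Thus $C=\mathcal D(F,f)$, and the Cauchy-Schwarz inequality gives $C\le\mathcal D(F,F)$.

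Each running region contributes $\int_w^\infty e^{\mathcal E}\ell\,F'^2\,d\mathcal E$ to $\mathcal D(F,F)$. Here $\ell$ is the energy lost per lattice period, in units of $T$:

$$\ell(\mathcal E)=\int_0^{2\pi}\frac{\lambda y^2+\beta w^2\sin^2q}{|y|}\,dq=\frac{8\lambda\sqrt w}{\tau}\mathsf E+\frac{8\beta w^{3/2}}{3\tau^3}\left[(2-\tau^2)\mathsf E-2(1-\tau^2)\mathsf K\right].\tag{21}$$

The complete elliptic integrals $\mathsf K$ and $\mathsf E$ have modulus $\tau=\sqrt{2w/(\mathcal E+w)}$. The optimal $F$ has constant $e^{\mathcal E}\ell\,|F'|$, which gives

$$C\le C_0\equiv\left[2\int_w^\infty\frac{e^{-\mathcal E}}{\ell(\mathcal E)}\,d\mathcal E\right]^{-1}.\tag{22}$$

The bound is attained as $\lambda,\beta\to0$, which is the energy-diffusion limit [6]. In this limit Eq. (18) forces $f$ to be constant along orbits. The flux through an orbit is then $e^{\mathcal E}\ell\,|f'|$. It equals $C$ on running orbits and vanishes on trapped ones, so $f$ is the optimal $F$.

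A second bound holds for $\lambda=0$ and any $\beta$. The full current through the line $y=0$ is then $-w\sin q\,f\,e^{w\cos q}$. Since $0\le f\le1$,

$$C\le2\sinh w.\tag{23}$$

## IV. RESULTS

### A. Nucleation Rate in a Ring

Equations (6), (12) and (19) give the net rate $\Gamma=\Gamma_--\Gamma_+$:

$$\boxed{\;\Gamma=N_{\rm Lat}\frac{T}{2\pi}\,Z_-\,e^{-E_-/T}\left(1-e^{-2\pi j/T}\right)C(w,\lambda,\beta).\;}\tag{24}$$

The factor $C$ is given in general by Eq. (20). For $\gamma_{\rm dis}\ll\sqrt\varepsilon$ at fixed $w$, it reduces to the explicit integral $C_0$.

For strong friction, the Lifson-Jackson result $D=1/[\lambda I_0^2(w)]$ [18] gives $C=\sqrt{2\pi}\,\lambda I_0(w)$. For $w=0$ we have $D=\beta+1/\lambda$ and $C=\sqrt{2\pi}\,\lambda$. At small $v$, this last case reproduces the flux of Ref. [8], multiplied by our factor $Z$.

**The Kramers formula in closed form.** In canonical variables, the product of the Hessian eigenvalues equals the product of the squared mode frequencies. The unstable pair contributes $-\kappa^2$. The phase-number pair cancels between the two states as $L\to\infty$. Hence $\kappa A_\pm$ is the ratio of the products of stable frequencies, which is $TZ^{\rm cl}_\pm$:

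$$\kappa A_\pm=4gn\left(1-v^2/c^2\right)^{3/2}e^{-1-\Phi_\pm\cot\alpha}.\tag{25}$$

This is the weak-lattice limit of the prefactor computed numerically in Ref. [5]. It is independent of $s$, so $\Gamma^{\rm K}_\pm$ does not vanish as $s\to0$.

Equation (1) thus corresponds to $C=e^w$. This value follows from a quadratic expansion about the saddle, which requires $w\gg1$ and $\ell(w)\gg1$ [6]. Neglecting the dissipation in $\kappa$ requires in addition $\lambda\ll\sqrt w$. For an isolated gas the conditions amount to $w\gg\beta^{-2/3}$. A high barrier alone is not sufficient.

**Negative rates.** The sign of $\Gamma$ is the sign of $j$, which for a classical field equals $v(n-T/\sigma)$. The Gaussian rate is therefore negative exactly when

$$T>n\sqrt{c^2-v^2}.\tag{26}$$

The Gaussian backflow then exceeds $nv$, which signals the breakdown of the expansion. Equation (6) implies $E_-\le\frac43n\sigma$, so Eq. (26) cannot hold if $E^-_{\rm B}>\frac43T$. This explains, for weak lattices, why Ref. [5] found no negative rates for $E_{\rm B}>2T$.

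### B. Isolated Gas

For $\gamma_{\rm dis}=0$ we have $\lambda=0$ and $\beta\ll1$, so $C=C_0$ at any fixed $w$. On a running orbit $|y|\ge\sqrt{2(\mathcal E-w)}$, and hence $\ell\le\pi\beta w^2/\sqrt{2(\mathcal E-w)}$. Equations (22) and (23) then give, for the same phonon statistics in both rates,

$$\frac{\Gamma}{\Gamma^{\rm K}}\le\min\left\{1-e^{-2w},\ \sqrt{\pi/2}\;\beta w^2\right\}.\tag{27}$$

The Kramers formula thus overestimates the rate. At fixed $w$ it does so by a factor that diverges as $\varepsilon^{-1/2}$.

Our bound on $\ell$ becomes an equality as $w\to0$. For weak pinning we therefore have $C=\sqrt{\pi/2}\,\beta w^2$, or

$$\frac{\Gamma_\pm}{L}=\frac{bQ^2V_{\rm p}^2}{4\pi}\sqrt{\frac{M}{2\pi T}}\;Z_\pm e^{-E_\pm/T}.\tag{28}$$

The rate is proportional to $s^2$. Appendix B rederives Eq. (28) with the soliton treated as a quantum particle.

**Arbitrary interaction strength.** At high filling, Eq. (28) extends beyond the mean-field regime. For any $\gamma_{\rm LL}$, the soliton is replaced by Lieb's type-II excitation [19]. We use its established description as a mobile particle that couples to long phonons through $N_s$ and $\Phi$ [16,20].

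Let $E_0(\mu)$ be the maximum of the type-II branch and $-1/M$ its curvature there. Let $c$ now be the exact sound velocity. We take $T\ll c^2$, $Mv^2\ll T$ and $T/c\ll Q\ll\min(c,\sqrt{MT})$.

The excitation then has the weight $e^{-H/T}dX\,dp/2\pi$ [19], so $Z=1$. The lattice acts as a smooth shift of $\mu$, so $V_{\rm p}=N_sV_0$ with $N_s=dE_0/d\mu$.

Let $u$ be the velocity of the excitation relative to the fluid. Galilean invariance gives $P=n\Phi-N_su$. At the top of the branch, $du=-dP/M$, and $N_s$ is stationary by parity. Therefore $n\,d\Phi=(1-N_s/M)\,dP$. The left side of Eq. (15) now gives $b=(1-N_s/M)^2/(2nc)$, and for $N_sV_0\ll T$,

$$\frac{\Gamma}{L}=\frac{(QV_0N_s)^2}{4\pi nc}\left(1-\frac{N_s}{M}\right)^2\sqrt{\frac{M}{2\pi T}}\;e^{-E_0/T}\sinh\frac{\pi nv}{T}.\tag{29}$$

Every gas parameter here is fixed by the zero-temperature Bethe ansatz. In the GP limit $N_s/M=1/2$, and we recover Eq. (28). In the Tonks-Girardeau limit $N_s=M=1$ and the rate vanishes, as it must for free fermions.

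### C. Damping Rate of a Dipole Oscillation

We insert our rate into the local-density energy balance of Ref. [5]. Consider $N$ atoms oscillating with $v(t)=v_{\max}\sin\omega_{\rm L}t$ and damping rate $G\ll\omega_{\rm L}$. The balance states that $Nv_{\max}^2G$ is the time average of $\int dx\,2\pi nv\,\Gamma/L$.

For $nv_{\max}^2/c\ll T$, Eq. (24) becomes $\Gamma=2\Gamma_0\sinh(\pi nv/T)$, where $\Gamma_0$ is Eq. (19) at $v=0$. Using $\int_0^\pi\sin\phi\,\sinh(x\sin\phi)\,d\phi=\pi I_1(x)$, we find

$$G=\frac{4\pi}{Nv_{\max}}\int dx\;n(x)\,\frac{\Gamma_0[n(x)]}{L}\,I_1\!\left(\frac{\pi n(x)v_{\max}}{T}\right).\tag{30}$$

This is the contribution of the part of the cloud where $\varepsilon\ll1$. It is flat for $v_{\max}\ll T/(\pi n)$ and grows at larger velocity. Like the balance it rests on, it assumes that a slip is completed well within one oscillation period.

Table I evaluates our parameters for the six LENS data sets, with $s=1$, $d=532$ nm and $\omega_{\rm L}=2\pi\times150$ Hz. We use the scattering lengths, atom numbers and temperatures quoted in Ref. [5]. The density is the central Thomas-Fermi value $n=(9N^2\omega_{\rm L}^2/32g)^{1/3}$.

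**TABLE I.** Parameters at the trap center for $v=0$. The first column is the label of the data set in Ref. [5]. The last two columns are the two bounds in Eq. (27).

| $\gamma_{\rm LL}$ | $N$ | $T$ (nK) | $n$ (μm⁻¹) | $\varepsilon$ | $w$ | $\beta$ | $1-e^{-2w}$ | $\sqrt{\pi/2}\,\beta w^2$ |
|---|---|---|---|---|---|---|---|---|
| 0.13 | 42 | 37 | 7.3 | 0.23 | 0.014 | 0.80 | 0.03 | 0.0002 |
| 0.19 | 51 | 39 | 7.2 | 0.20 | 0.06 | 0.61 | 0.11 | 0.003 |
| 0.37 | 44 | 30 | 5.7 | 0.18 | 0.11 | 0.53 | 0.19 | 0.008 |
| 0.64 | 52 | 34 | 5.4 | 0.17 | 0.28 | 0.41 | 0.42 | 0.04 |
| 0.70 | 45 | 43 | 4.9 | 0.25 | 0.16 | 0.52 | 0.27 | 0.02 |
| 1.22 | 42 | 22 | 4.1 | 0.14 | 0.41 | 0.35 | 0.56 | 0.07 |

Although $V_0$ is comparable to $gn$ here, $Q/c$ is large. The relative density modulation $4V_0/(Q^2+4c^2)$ is only about $0.2$, so the first-order value of $V_{\rm p}$ is a reasonable estimate.

Every data set has $w<1/2$, and $w$ decreases away from the trap center. The condition $w\gg1$ for Eq. (1) therefore fails throughout the cloud. The last column suggests an overestimate by more than an order of magnitude. These entries are only indicative, because $\varepsilon$ and $\beta$ are not very small.

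## V. SUMMARY AND DISCUSSIONS

We obtained the TAPS rate of a 1D Bose gas in a weak lattice in analytic form, Eq. (24). It combines the fluctuation factor (12), valid for Bose statistics and any subcritical flow, with the flux (20), valid for any pinning and friction. The numerical Kramers rate of Ref. [5] and the uniform-gas rate of Ref. [8] are two of its limits. For an isolated gas, the Kramers rate is replaced by the much smaller rate set by Eqs. (22) and (28). Equation (29) extends this result to all interaction strengths at high filling.

The reduction to Eq. (16) is a leading-order asymptotic derivation, without rigorous error bounds for the field equation. Equations (20), (22), (23) and (27) are exact for the reduced dynamics. Our results do not cover deep lattices or barriers comparable to $T$.

For the LENS experiment, we conclude that the agreement with Eq. (1) does not by itself establish TAPS as the cause of the damping. We have not identified the dominant mechanism there. The low-barrier edges of the cloud and the Bragg scattering of thermal quasiparticles both lie outside our calculation.

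A uniform ring would allow a cleaner test. There the flow obeys $\dot v=-2\pi\Gamma/L$, and Eq. (28) predicts a decay rate proportional to $s^2$ with a known coefficient. In the same range, Eq. (1) predicts a rate almost independent of $s$.

## APPENDIX A: ZERO-POINT ENERGY

The one-loop energy is $\frac12\sum\omega-\frac12{\rm Tr}\,\mathcal K$, where $\mathcal K=-\frac12\partial_x^2-\mu+2g|\Psi|^2$. We use the same plane-wave cutoff with and without the soliton. At fixed particle number, each diagonal element of $\mathcal K$ changes by $-\delta\mu$, where $L\,\delta\mu=2\sigma-v\Phi$. It suffices to take $\Phi=2\alpha$, since all uniform flows have the same zero-point energy.

To match the levels at the cutoff, we pair soliton level $l$ with uniform level $l+1$ on the branch $\eta=-$. This replaces $\Delta_-$ by $\Delta_--2\pi$. The unpaired level has a frequency $O(1/L)$. With $\tilde\Delta_\eta=\Delta_\eta-\Delta_\eta(\infty)$, Eq. (11) becomes

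$$L\,\delta\omega_\eta=\omega'_\eta\tilde\Delta_\eta+2\sigma\tanh\theta+2\alpha\eta\,(\omega'_\eta-|k|).$$

The last term sums over $\eta$ to $4\alpha v$, which cancels the term $-v\Phi$ from $\delta\mu$ on the two branches. Integrating by parts and using $\omega_\eta\,d\Delta_\eta=2\sigma\tanh\theta\,d|k|$, we obtain

$$4\pi\,\delta E_{\rm zp}=\sum_\eta\int_0^{k_{\max}}d|k|\left[\omega'_\eta\tilde\Delta_\eta+2\sigma\tanh\theta+2\sigma\right]=\sum_\eta\omega_\eta\tilde\Delta_\eta\Big|_{k_{\max}}+4\sigma k_{\max}.$$

Equation (10) gives $\sum_\eta\omega_\eta\tilde\Delta_\eta=-4c\sigma e^\theta+O(e^{-\theta})$, while $k_{\max}=2c\sinh\theta$. The right side therefore tends to zero. At fixed density, the barrier has no one-loop zero-point correction.

## APPENDIX B: QUANTUM RECOIL OF THE SOLITON

The lattice changes $p$ in steps of $Q$, which need not be small compared with $\sqrt{MT}$. We treat this case for $\gamma_{\rm dis}=0$, $w\ll1$ and $bQ^2\ll1$. The radiative term in Eq. (16) corresponds to a coupling $p\zeta$ to an Ohmic bath, whose spectrum is $S_\zeta(\omega)=2b\omega/(1-e^{-\omega/T})$.

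Consider the ladder $p_l=p+lQ$. The step $l\to l+1$ gives the bath the energy $\omega_l=(p_{l+1}^2-p_l^2)/2M$. The two orderings of the lattice and bath vertices add up to an amplitude of magnitude $V_{\rm p}Q\zeta/2\omega_l$. The golden-rule rate is thus $(V_{\rm p}Q/2\omega_l)^2S_\zeta(\omega_l)$.

The equilibrium weight of level $l$ is proportional to $1/\rho_l$, with $\rho_l=e^{-p_l^2/2MT}$. By detailed balance, the stationary master equation describes resistors in series, each equal to the inverse of weight times rate. Summation by parts, with $\omega_l-\omega_{l-1}=Q^2/M$, gives the total resistance

$$\mathcal R(p)=\frac{2}{bQ^2V_{\rm p}^2}\sum_l\omega_l(\rho_l-\rho_{l+1})=\frac{2}{bMV_{\rm p}^2}\sum_l\rho_l.$$

The rate is $\Gamma_\pm/L=Z_\pm e^{-E_\pm/T}\int_0^Q dp/(2\pi\mathcal R)$. By Poisson summation, this equals Eq. (28) multiplied by

$$\int_0^1\frac{dx}{1+2\sum_{l\ge1}r^{l^2}\cos2\pi lx}=1+2r^2+O(r^4),\qquad r=e^{-2\pi^2MT/Q^2}.$$

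The classical result is recovered, with a recoil correction that is exponentially small in $MT/Q^2$.
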